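\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Nil}{\ensuremath{\mathrm{Nil}}}
\newcommand{\Sol}{\ensuremath{\mathrm{Sol}}}
\newcommand{\nf}{\triangleleft_{\rm f}}
\newcommand{\np}{\triangleleft_{p}}
\newcommand{\lf}{\leq_{\rm f}}
\newcommand{\gp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Stab}{Stab}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{clly}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{cnv}{Conventions}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Virtual conjugacy $p$-separability of 3-manifold groups}
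\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which compact 3-manifolds have virtually conjugacy $p$-separable fundamental group. The only obstruction is a \Nil{} or \Sol{} summand, and in its absence one finite cover serves for all primes at once. Along the way we find covers whose JSJ decompositions are $p$-efficient for every $p$, and show that compact special groups virtually embed in right-angled Artin groups without fusion of conjugacy classes.
\end{abstract}

\section{Introduction}

Conjugacy in the fundamental group of a compact orientable 3-manifold is detected by finite quotients \cite{HWZ13}. Finite $p$-group quotients are far too few for this in general, but they become plentiful in suitable finite covers. Aschenbrenner and Friedl \cite{AF13} initiated the study of this phenomenon. They asked whether JSJ decompositions are virtually $p$-efficient, and whether this leads to virtual conjugacy $p$-separability.

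The first question was answered for graph manifolds in \cite{AF13}, and for virtually fibred manifolds by Wilkes \cite[Theorem A]{Wil17}. In both cases the cover is built for a given prime. We begin by removing this dependence.

\begin{introthm}\label{A}
Let $M$ be an irreducible 3-manifold with empty or incompressible toroidal boundary which is not Seifert fibred, hyperbolic or a \Sol{} manifold. Then $M$ has a finite cover $M_0$ such that the JSJ decomposition of every finite cover of $M_0$ is $p$-efficient for every prime $p$.
\end{introthm}

On the second question, Wilkes treated Seifert fibre spaces and graph manifolds \cite[Theorems B and C]{Wil17}, the latter again one prime at a time. He left open the case of hyperbolic manifolds, and with it that of every manifold with a hyperbolic piece. We know of no later progress on these cases. Our main theorem is a complete answer.

\begin{introthm}\label{B}
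For a compact orientable 3-manifold $M$, with arbitrary boundary, the following are equivalent.
\begin{enumerate}[(1)]
\item For some prime $p$, the group $\pi_1M$ is virtually conjugacy $p$-separable.
\item Some finite-index subgroup of $\pi_1M$ is conjugacy $p$-separable for all primes $p$ simultaneously.
\item No prime summand of $M$ is a closed \Nil{} or \Sol{} manifold.
\end{enumerate}
\end{introthm}

The graph manifold case is deduced in \cite{Wil17} from the assertion that a $p$-efficient graph manifold with hyperbolic base orbifolds has conjugacy $p$-separable fundamental group. As stated in the arXiv version of that paper, this assertion needs a further hypothesis; see Example \ref{counter}. Our proof does not use it, and recovers the statement of \cite[Theorem B]{Wil17}.

Hyperbolic 3-manifold groups are virtually compact special, by work of Agol \cite{Ago13} and Wise \cite{Wis21}. Minasyan \cite{Min12} proved that compact special groups are conjugacy separable, and Toinet \cite{Toi13} proved that subnormal subgroups of $p$-power index in right-angled Artin groups are conjugacy $p$-separable. Toinet's theorem fails for arbitrary subgroups of finite index (Example \ref{counter} again), so it cannot be transferred along a virtual retraction. We overcome this as follows.

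\begin{introthm}\label{C}
Every virtually compact special group has a finite-index subgroup $N$ with an embedding in a right-angled Artin group under which non-conjugate elements of $N$ remain non-conjugate. Consequently $N$ is conjugacy $p$-separable for every $p$, and its conjugacy classes are distinguished by torsion-free nilpotent quotients.
\end{introthm}

Theorem \ref{C} rests on the construction of a regular finite cover in which \emph{all} elevations of some given convex subcomplexes have connected intersections (Theorem \ref{helly}). For based elevations this is due to Haglund and Wise \cite[Theorem 4.25]{HW12} in the hyperbolic case and to Shepherd \cite{She23} in general. The essential input is the theorem of Auinger, Bitterlich and Otto \cite{ABO} which solved the $F$-inverse cover problem in semigroup theory. To pass from Theorem \ref{C} to Theorem \ref{B} we use Dehn filling to control the cusps, and then a combination argument in the manner of Wilton and Zalesskii \cite{WZ10}.

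\begin{cnv}
The following apply throughout.
\begin{itemize}
\item Manifolds are compact, connected and orientable. A hyperbolic manifold has finite volume, and we identify a cusped manifold with its compact core.
\item The symbols $\lf$, $\nf$ and $\np$ denote a subgroup of finite index, a normal subgroup of finite index and a normal subgroup of $p$-power index. The $p$-adic integers are $\Z_p$.
\item A statement holds for \emph{sufficiently divisible} $k$ if it holds for all positive multiples of some positive integer. It holds for \emph{small} $U\np G$ if it holds for all those contained in some $U_0\np G$.
\item If $P$ is abelian then $kP$ is its subgroup of $k$-th powers.
\end{itemize}
\end{cnv}

\section{Preliminaries}

Let $G$ be finitely generated, with pro-$p$ completion $\Gamma$. A subset of $G$ is \emph{$p$-separable} if it is closed in the pro-$p$ topology, and $G$ is \emph{conjugacy $p$-separable} if all its conjugacy classes are $p$-separable. Equivalently, elements of $G$ which are conjugate in $\Gamma$ are conjugate in $G$. We say that $G$ \emph{induces the full pro-$p$ topology} on $H\leq G$ if each $K\np H$ contains $U\cap H$ for some $U\np G$; equivalently, the pro-$p$ completion of $H$ injects into $\Gamma$. A finite graph of groups is \emph{$p$-efficient} if its fundamental group is residually $p$, and all vertex and edge groups are $p$-separable in it and inherit their full pro-$p$ topologies.

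A subgroup $H\leq G$ is \emph{conjugacy closed} if elements of $H$ which are conjugate in $G$ are conjugate in $H$. Malnormal subgroups are examples. Conjugacy separability with respect to any subgroup-closed class of groups passes to conjugacy closed subgroups.

\begin{theorem}[Toinet {\cite[Theorems 6.15 and 4.2, Corollary 7.1]{Toi13}}]\label{toinet}
Right-angled Artin groups are conjugacy $p$-separable for all $p$, and are conjugacy separable in the class of torsion-free nilpotent groups. A group with a free normal subgroup of $p$-power index is conjugacy $p$-separable.
\end{theorem}

It follows that a free product of finitely many conjugacy $p$-separable groups is conjugacy $p$-separable. Indeed, by the conjugacy theorem for free products, two non-conjugate elements stay non-conjugate in a free product of suitable finite $p$-quotients of the factors, and the last part of the theorem applies to that group.

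\begin{lem}\label{log}
Let $P,P'$ be finitely generated abelian subgroups of $G$, possibly trivial. Suppose there is a homomorphism $\phi$ from $G$ to a torsion-free nilpotent group such that $\phi(z)=\phi(z')$, for $z\in P$ and $z'\in P'$, only when $z=z'=1$. Then for every $p$ the group $G$ induces the full pro-$p$ topology on $P$ and $P'$, and their closures in $\Gamma$ intersect trivially. Such a $\phi$ exists if $G$ is residually torsion-free nilpotent and $P\cap P'=1$.
\end{lem}
\begin{proof}
Realise $\phi(G)$ as a group of unitriangular integer matrices, so that $\phi$ extends to a map from $\Gamma$ to unitriangular matrices over $\Z_p$. The map
\[(z,z')\mapsto\log\phi(z)-\log\phi(z')\]
is an injective homomorphism $P\times P'\to M_n(\Q)$. Hence its extension $(P\times P')\otimes\Z_p\to M_n(\Q_p)$ is injective, and by continuity it is given by the same formula. This proves the first assertion.

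For arbitrary $\phi$, the kernel of the displayed map is a direct factor of $P\times P'$. Choose $\phi$ to minimise its rank. By considering products of homomorphisms we see that this kernel lies in the kernel for every other choice. Under the final hypotheses it is therefore trivial.
\end{proof}

Let $A$ be a right-angled Artin group on a finite generating set $S$. For $L\subseteq S$ put $A_L=\gp{L}$, and let $\lk a$ be the set of generators other than $a$ which commute with $a$. The Cayley graph $\Cay(A)$ has an edge labelled $a$ from $x$ to $xa$. A subgraph is \emph{convex} if it contains every geodesic between two of its vertices; the coset graphs $x\Cay(A_L)$ are examples. A subgroup of $A$ is \emph{convex} if it acts with finitely many orbits on a non-empty convex subgraph, called a \emph{core}. A group is virtually compact special precisely when it has a finite-index subgroup isomorphic to a convex subgroup of some $A$ \cite{HW08}. We use the following facts.
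\begin{enumerate}[(R1)]
\item Convex subgroups are closed in the profinite topology of $A$ \cite{Hag08,HW08}. A core can be enlarged to contain any given finite set (see \cite[Section 2]{She23}).
\item Quasiconvex subgroups of a word-hyperbolic convex subgroup are convex \cite[Proposition 7.2]{HW08}.
\item A \emph{shuffle} of a word exchanges adjacent letters coming from distinct commuting generators, and a \emph{rotation} moves the first letter to the end. A word is \emph{cyclically reduced} if no sequence of these moves produces a cancelling pair. Cyclically reduced words representing conjugate elements are related by these moves, and the powers of a cyclically reduced word are geodesic \cite{Ser89,CGW09}.
\item $A$ is residually torsion-free nilpotent \cite{DK92}.
\end{enumerate}

Call a manifold as in Theorem \ref{A} \emph{non-geometric}. Call it \emph{prepared} if, in addition, each JSJ torus lies between two different pieces and each Seifert piece is $\Sigma\times\mathbb S^1$ with $\Sigma$ of positive genus. It is standard that every non-geometric manifold has a prepared finite cover (see \cite{Hem87,KL98,AFW15}). A finite cover of a prepared manifold is prepared, and its JSJ decomposition is the lifted one. The fibres of two adjacent Seifert pieces are linearly independent in the torus between them.

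\section{Virtual $p$-efficiency}

In the next two lemmas $G$ is the fundamental group of a finite graph of finitely generated groups, with Bass--Serre tree $T$.

\begin{lem}\label{full}
If $G$ induces the full pro-$p$ topology on every edge group, then it does so on every vertex group.
\end{lem}
\begin{proof}
Let $K\np G_v$. There are finitely many $G_v$-orbits of edges $e$ at $v$, so some $U\np G$ satisfies $U\cap G_e\leq K$ for all of them. Consider the decomposition of $U$ given by its action on $T$. The map $U\cap G_v\to G_v/K$ kills all incident edge groups. It therefore extends to $U$, trivially on the other vertex groups and on the stable letters. The intersection $U'$ of the $G$-conjugates of the kernel satisfies $U'\np G$ and $U'\cap G_v\leq K$.
\end{proof}

For $U\np G$ let $K_U\leq U$ be generated by the groups $U\cap G_v$, for $v\in T$, and put
\[G_U=G/K_U,\qquad T_U=K_U\backslash T.\]
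As $K_U$ is generated by elliptic elements, $T_U$ is a tree. The action on $T_U$ presents $G_U$ as the fundamental group of the graph of finite groups $G_x/(U\cap G_x)$. The subgroup $U/K_U$ acts freely, so $G_U$ is conjugacy $p$-separable by Theorem \ref{toinet}.

\begin{lem}\label{eff}
Suppose that $G$ induces the full pro-$p$ topology on every edge group, that the vertex groups are residually $p$, and that each edge group is $p$-separable in the adjacent vertex groups. Then each finite subtree of $T$ embeds in $T_U$ for small $U$, and the graph of groups is $p$-efficient.
\end{lem}
\begin{proof}
Distinct edges $e,e'$ at $v$ are identified in $T_U$ only if $e'\in(U\cap G_v)e$. This fails for small $U$, by Lemma \ref{full} and the $p$-separability of $G_e$ in $G_v$. A locally injective map of trees is injective, which gives the first claim.

Let $x$ be a vertex or an edge. If $g\notin G_x$ then for small $U$ the element $g$ moves the image of $x$ in $T_U$. So its image in the residually $p$ group $G_U$ lies outside the finite image of $G_x$. Thus $G_x$ is $p$-separable. Non-trivial elements of $G_x$ survive in finite $p$-quotients by Lemma \ref{full}, so $G$ is residually $p$.
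\end{proof}

\begin{prop}\label{nilp}
Every non-geometric manifold has a prepared finite cover $M_0$ such that the groups of its pieces are residually $p$ for all $p$, and each JSJ torus group injects into a torsion-free nilpotent quotient of $\pi_1M_0$.
\end{prop}
\begin{proof}
If there is a hyperbolic piece then, by Przytycki and Wise \cite[Theorem 1.1]{PW18}, we may take $\pi_1M_0$ to be a subgroup of a right-angled Artin group. Now apply (R4) and Lemma \ref{log}.

Otherwise let $M_0$ be any prepared cover. We use Heisenberg groups, as is done for surfaces in \cite[Proposition 3.1]{Wil17}. The group of a piece $v$ has a presentation
\[\gp{a_i,b_i,c_j,f_v\mid \textstyle\prod[a_i,b_i]=\prod c_j,\ f_v\text{ central}},\]
with peripheral subgroups $\gp{c_j,f_v}$. Let $V$ be the rational vector space with a basis $(\epsilon_v)$ indexed by the pieces. The group of a torus between $v$ and $w$ has a unique homomorphism to $V$ with $f_v\mapsto\epsilon_v$ and $f_w\mapsto\epsilon_w$, and it is injective. This assigns a value in $V$ to each $c_j$ lying on a JSJ torus; give the others the value $0$. Let $\omega_v$ be the sum of the values of the $c_j$ in the piece $v$.

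Form the central extension, with kernel $V$, of the free abelian group on symbols $x_v,y_v$, in which $[x_v,y_v]=\omega_v$ and all other pairs of symbols commute. This group is torsion-free and nilpotent. In the piece $v$ send $a_1\mapsto x_v$ and $b_1\mapsto y_v$, kill the other $a_i,b_i$, and send $c_j,f_v$ to their values. These homomorphisms agree on the JSJ tori, so they extend to $\pi_1M_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The conclusions of Proposition \ref{nilp} pass to finite covers of $M_0$. By Lemma \ref{log}, the edge groups of such a cover inherit their full pro-$p$ topologies. Each edge group is the centraliser of an element in either adjacent vertex group, and centralisers in residually $p$ groups are $p$-separable. So Lemma \ref{eff} applies.
\end{proof}

Efficiency alone is not enough for conjugacy $p$-separability.

\begin{example}\label{counter}
The group $A=\gp{a,b,c,d\mid[a,b],[b,c],[c,d]}$ is the fundamental group of a graph manifold made from two circle bundles over pairs of pants. Let $\ell\neq p$ be a prime, and let $K$ be the kernel of the map $A\to\Z/\ell$ sending each generator to $1$. The corresponding cover is a graph manifold with hyperbolic bases. It is $p$-efficient by Lemmas \ref{log} and \ref{eff}.

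Put $g=ad^{-1}$. Its centraliser in $A$ is $\gp g\leq K$ \cite{Ser89}, so $bgb^{-1}$ is not conjugate to $g$ in $K$. On the other hand, with $z=bc^{-1}\in K$,
\[b^jgb^{-j}=(ab^{-1})\,z^{j+1}\,(cd^{-1})\,z^{-j}.\]
In a finite $p$-quotient of $K$ the element $z$ has some order $p^r$. Choose $j\equiv1\bmod p^r$ with $\ell\mid j$. Then $bgb^{-1}$ has the same image as the $K$-conjugate $b^jgb^{-j}$ of $g$. So $K$ is not conjugacy $p$-separable. Here the two fibres $b^\ell,c^\ell$ span a subgroup of index $\ell$ in the edge group; compare condition (3) of Proposition \ref{comb}.
\end{example}

\section{Special groups}

\begin{defn}
A family of connected subgraphs of a graph is \emph{Helly} if the intersection of any two members is empty or connected, and any three members which meet pairwise have a common vertex.
\end{defn}

We start from the main lemma of \cite{ABO}. Graphs may have loops and multiple edges.

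\begin{theorem}[Auinger--Bitterlich--Otto]\label{abo}
Let $E$ be a finite connected oriented graph. There is a finite group $F$ with generators indexed by the edges of $E$, so that every edge path $\alpha$ has a value $[\alpha]\in F$, with the following properties.
\begin{enumerate}[(1)]
\item The permutation of the generators given by an automorphism of the oriented graph $E$ extends to an automorphism of $F$.
\item For each $x\in F$ there is a least set $c(x)$ of edges which generates a subgroup containing $x$.
\item For each path $\alpha$ there is a path, possibly constant, with the same endpoints and value as $\alpha$ which uses only edges of $c([\alpha])$.
\end{enumerate}
\end{theorem}

\begin{lem}\label{graphs}
Let a group $R$ act on an oriented tree $T$, and let $N_0\nf R$ act freely with finite quotient $E$. There is $N\nf R$, contained in $N_0$, such that the components of the preimages in $N\backslash T$ of the subgraphs of $E$ form a Helly family.
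\end{lem}
\begin{proof}
Let $N_1$ be the kernel of the evaluation map $N_0=\pi_1E\to F$. By (1) it is normal in $R$. Put $E_1=N_1\backslash T$, and let $Y,Y'\subseteq E_1$ be components of the preimages of subgraphs $B,B'$. Given vertices $x,y\in Y\cap Y'$, join them by a path in $Y$ and by a path in $Y'$. The projections of these paths have the same value. By (2) and (3) some path in $B\cap B'$ has the same endpoints and value, and its lift joins $x$ to $y$ in $Y\cap Y'$. So $Y\cap Y'$ is empty or a component of the preimage of $B\cap B'$. Hence all non-empty finite intersections of such components are connected.

Let $N$ be the kernel of $N_1\to H_1(N_1;\Z/2)$. We use chains modulo $2$. Two paths in $N\backslash T$ with the same origin have the same endpoint exactly when they project to the same 1-chain of $E_1$. Also, if $y,y'$ are vertices of a connected graph, each 1-chain with boundary $y+y'$ is the chain of a path from $y$ to $y'$.

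Let $\hat Y_i$ be members of the family in $N\backslash T$, covering $Y_i\subseteq E_1$. The chain determined by two vertices of $\hat Y_1\cap\hat Y_2$ is supported in the connected graph $Y_1\cap Y_2$. Realising it by a path there and lifting shows that $\hat Y_1\cap\hat Y_2$ is connected.

Finally suppose $x_{ij}\in\hat Y_i\cap\hat Y_j$ for $1\leq i<j\leq3$, with images $y_{ij}\in E_1$. The chain $c$ determined by $x_{12}$ and $x_{13}$ is supported in $Y_1$. By travelling through $x_{23}$ we see that it is also supported in $Y_2\cup Y_3$. Write $c=c_2+c_3$ with $c_j$ supported in $Y_1\cap Y_j$. Then
\[\partial c_2+y_{12}=\partial c_3+y_{13}\]
is a sum of an odd number of vertices of $Y_1\cap Y_2\cap Y_3$. This graph is thus non-empty, and so connected. After adding one of its 1-chains to both $c_2$ and $c_3$, we may assume that the sum is a single vertex $y$. Realise $c_j$ by a path in $Y_1\cap Y_j$ from $y_{1j}$ to $y$. The lifts starting at $x_{12}$ and $x_{13}$ end at the same vertex, and it lies in all three $\hat Y_i$.
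\end{proof}

The induction in the next proof, which passes through an HNN extension of a finite group, follows the pattern of \cite{Min12,Toi13}.

\begin{theorem}\label{helly}
Let $A$ be a right-angled Artin group. Let $\mathcal C$ be an $A$-invariant family of non-empty convex subgraphs of $\Cay(A)$, only finitely many of which contain $1$. Then every finite-index subgroup of $A$ contains some $D\nf A$ such that:
\begin{enumerate}[(i)]
\item if $C\in\mathcal C$, $d\in D$ and $dC$ meets $C$, then $dC=C$;
\item the images of the members of $\mathcal C$ in $D\backslash\Cay(A)$ form a Helly family.
\end{enumerate}
\end{theorem}
\begin{proof}
There are finitely many orbits in $\mathcal C$. For $C\in\mathcal C$ the map $x\mapsto x^{-1}C$ takes finitely many values on the vertices of $C$, so $C$ is a core for $H=\Stab C$. The elements $g$ for which $gC$ meets $C$ therefore form finitely many double cosets $HgH$. By (R1) we find $D_1\nf A$, inside the given subgroup, which satisfies (i). It remains to achieve (ii) with $D\leq D_1$. We induct on the number of generators, the trivial group being the base case.

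\emph{Step 1: a virtually free quotient.} Choose a generator $t$, and put $A_0=A_{S\smallsetminus\{t\}}$ and $B=A_{\lk t}$. Apply the inductive hypothesis to $A_0$ and the family consisting of the non-empty graphs $C\cap\Cay(A_0)$ and the graphs $x\Cay(B)$ with $x\in A_0$. This gives $D_0\leq D_1\cap A_0$. Let $K\leq D_1$ be the normal closure of $D_0$ in $A$. Then $R=A/K$ is the HNN extension of $A_0/D_0$ in which $t$ centralises the image of $B$.

Let $T$ be its Bass--Serre tree. The graph $Y=K\backslash\Cay(A)$ projects to $T$. Over a vertex $v$ lies a copy $Y_v$ of $D_0\backslash\Cay(A_0)$, and over an edge lies a set of $t$-edges. If $e$ is an edge at $v$, the endpoints in $Y_v$ of the $t$-edges over $e$ are the vertices of the image $F_{v,e}$ of a coset graph of $B$.

For $C\in\mathcal C$ let $\bar C$ be its image in $Y$, and let $T_C$ be the subtree to which $\bar C$ projects. By (i), paths in $\bar C$ lift to $C$. So $\bar C$ is closed under shuffling the edges of a path, and each component of $\bar C\cap Y_v$ is the image of some $C\cap x\Cay(A_0)$. By the choice of $D_0$, these components and the graphs $F_{v,e}$ form a Helly family in $Y_v$.

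We claim that $\bar C\cap Y_v$ is connected if it is non-empty. Join two of its vertices by a path in $\bar C$ with as few $t$-edges as possible. If there are any, the projection to $T$ backtracks. So the path enters some $Y_w$ over an edge $e$ and next leaves over $e$. By the Helly property the intervening subpath can be replaced by one in $\bar C\cap F_{w,e}$. Its labels commute with $t$, so shuffling eliminates two $t$-edges. This contradiction proves the claim.

It follows that $\bar C\cap F_{v,e}$ is connected whenever $e\subseteq T_C$. By shuffling, $\bar C$ then contains the $t$-edge over $e$ at \emph{every} vertex of $\bar C\cap F_{v,e}$.

\emph{Step 2: the graphs $\bar C$ form a Helly family.} Write $T_i$ for $T_{C_i}$. Suppose that $\bar C_1\cap\bar C_2$ meets $Y_v$, and let $e\subseteq T_1\cap T_2$ be an edge at $v$. The graphs $\bar C_1\cap Y_v$, $\bar C_2\cap Y_v$ and $F_{v,e}$ meet pairwise, so they share a vertex. The $t$-edge over $e$ at that vertex lies in $\bar C_1\cap\bar C_2$. Hence $\bar C_1\cap\bar C_2$, if non-empty, projects onto the tree $T_1\cap T_2$. It is connected over each vertex, and so is connected.

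If $\bar C_1,\bar C_2,\bar C_3$ meet pairwise then the subtrees $T_i$ share a vertex $v$. By what we have just shown, the $\bar C_i\cap Y_v$ meet pairwise. So they share a vertex.

\emph{Step 3: a finite quotient.} The group $R$ acts on $T$ with finite stabilisers and is virtually free, so its finitely generated subgroups are separable. The image of $\Stab C$ is finitely generated and acts cocompactly on $T_C$. As in the first paragraph, there is a torsion-free $N_0\nf R$ inside $D_1/K$ such that, for all $C\in\mathcal C$,
\begin{equation}\label{emb}
n\in N_0,\quad nT_C\cap T_C\neq\emptyset\quad\Longrightarrow\quad n\bar C=\bar C.
\end{equation}
In particular $T_C$ is a component of the preimage of its image in $N_0\backslash T$. Take $N$ from Lemma \ref{graphs}, let $D\leq D_1$ be its preimage in $A$, and write $q$ for the quotient maps by $N$. The graphs $q(T_C)$ form a Helly family.

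Suppose that $T_1$ meets $T_2$. We claim that each vertex $y$ of $q(\bar C_1)\cap q(\bar C_2)$ lifts to $\bar C_1\cap\bar C_2$. Since $q(T_1)\cap q(T_2)$ is connected, path lifting shows that it equals $q(T_1\cap T_2)$. So $y$ has a lift $\hat y$ lying over a vertex $w\in T_1\cap T_2$. Choose $n_i\in N$ with $n_i\hat y\in\bar C_i$. Both $w$ and $n_iw$ lie in $T_i$, so \eqref{emb} gives $\hat y\in\bar C_i$, as claimed.

If two of the $q(\bar C_i)$ meet, translate by $N$ so that $T_1$ meets $T_2$. The claim and Step 2 show that their intersection is connected. If three meet pairwise then the $q(T_i)$ share a vertex, and after translating by $N$ so do the $T_i$. By the claim the $\bar C_i$ meet pairwise, and by Step 2 they share a vertex.
\end{proof}

We say that a subgroup $N$ is \emph{exact} for a pair of subgroups $(H,H')$ if
\[NH\cap NH'=N(H\cap H').\]

\begin{clly}\label{exact}
Let $G_0\nf G$, where $G_0$ is a convex subgroup of a right-angled Artin group $A$. Consider finitely many pairs of subgroups of $G$, such that every conjugate of each subgroup meets $G_0$ in a convex subgroup. Then every finite-index subgroup of $G$ contains some $N\nf G_0$ which is exact for all $G$-conjugates of these pairs.
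\end{clly}
\begin{proof}
As $N$ will be normal in $G_0$, only finitely many conjugate pairs need attention. For such a pair, divide the two subgroups into right cosets of their intersections $H,H'$ with $G_0$. The sets $NHh$ and $NH'h'$ can meet only if $x=hh'^{-1}\in G_0$. It is therefore enough to arrange
\[NHx\cap NH'=N(Hx\cap H')\]
for finitely many triples with $H,H'\leq G_0$ convex and $x\in G_0$.

Choose cores $C,C'$ for $H,H'$ containing $1$ and $x$, and apply Theorem \ref{helly} to all translates of all these cores. Since $H\lf\Stab C$, by (R1) we may require that $D\cap\Stab C\leq H$. Likewise we require that $D\cap\Stab C'\leq H'$, and that $N=D\cap G_0$ lies in the given subgroup.

Suppose $Nhx=Nh'$ with $h\in H$ and $h'\in H'$. The images of $1$ and $h'$ are joined by a path lying in the images of both $C$ and $C'$. Its lift from $1$ ends at a vertex $y\in C\cap C'$, and $y=dhx=d'h'$ with $d,d'\in D$. By (i) we have $d\in H$ and $d'\in H'$. So $y\in Hx\cap H'$ and $Ny=Nh'$.
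\end{proof}

We turn to conjugacy. Let $G\leq A$ be convex, with a core $X$ containing $1$. Apply Theorem \ref{helly} to the translates of $X$ and all coset graphs $x\Cay(A_L)$, choosing $D$ with $D\cap\Stab X\leq G$. Put $G_0=G\cap D$.

The edge from $x$ to $xa$ is dual to the \emph{wall} $(a,xA_{\lk a})$, which has \emph{type} $a$. These are the usual hyperplanes, and we consider only those dual to edges of $X$. Each separates $X$ into two sides, and a geodesic crosses it at most once. For $N\lf G_0$ let $A(N)$ be the right-angled Artin group generated by the $N$-orbits of walls, where two orbits commute if their types are distinct and commute. As in \cite{HW08}, reading the walls crossed by a path in $X$ from $1$ to $n$, with signs, defines a homomorphism
\[\lambda_N\colon N\to A(N).\]
It is injective, since replacing each orbit by its type recovers the inclusion $N\to A$. An \emph{axis} of $g$ is a bi-infinite geodesic in $X$ along which $g$ translates.

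\begin{prop}\label{fusion}
Let $N\lf G_0$, and let $g,h\in N\smallsetminus1$ have conjugate images under $\lambda_N$. Then there are $c\in G_0$ and an axis $\alpha$ of $g$ such that $h=cgc^{-1}$, and $cW\in NW$ for every wall $W$ crossed by $\alpha$.
\end{prop}
\begin{proof}
Let $\sigma$ be a shortest path in $X$ among those running from a vertex $x$ to $gx$. Choose $\tau$, running from $y$ to $hy$, in the same way. By convexity, shuffles and rotations of the label of such a path, in $A$ or in $A(N)$, are realised by paths of the same kind. A cancelling pair would be a backtrack, so all the labels are cyclically reduced. By (R3) we may assume that $\sigma$ and $\tau$ have the same label in $A(N)$. They then have the same label $w=a_1^{\pm1}\cdots a_m^{\pm1}$ in $A$. We have $g=xwx^{-1}$ and $h=ywy^{-1}$, and $\alpha=\bigcup g^n\sigma$ is an axis.

Let $\pi\colon A\to A/D$ be the quotient map, and put $s=\pi(x^{-1}y)$. The first walls of $\sigma$ and $\tau$ lie in one $D$-orbit, so $s\in\pi(A_{\lk a_1})$. In particular $s$ commutes with $\pi(a_1)$, so the second vertices of the two paths again differ by $s$ modulo $D$. Continuing, we get $s\in\pi(A_{\lk a_i})$ for all $i$. Connectedness of intersections gives $\pi(A_L)\cap\pi(A_{L'})=\pi(A_{L\cap L'})$ for all $L,L'$. Hence $s\in\pi(A_L)$, where now $L=\bigcap\lk a_i$.

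Thus $\pi(x)$ and $\pi(y)$ lie in the images of both $X$ and $y\Cay(A_L)$, and are joined by a path in the intersection. Lift it to a path in $X$ from $y$ to $cx$, where $c\in D$. Since $cX$ meets $X$, we have $c\in G_0$. Moreover $cx=yl$ with $l\in A_L$, and $l$ commutes with every letter of $w$. It follows that $h=cgc^{-1}$, and that $c\sigma$ crosses the same sequence of walls as $\tau$. So $cW\in NW$ for each wall $W$ of $\sigma$. Finally $cg^nW=h^ncW\in NW=Ng^nW$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Pass to a convex finite-index subgroup $G$ and take $N=G_0$. By Proposition \ref{fusion} the image of $\lambda_N$ is conjugacy closed. The remaining statements follow from Theorem \ref{toinet}.
\end{proof}

\section{Cusped hyperbolic manifolds}

By Example \ref{counter}, the conclusion of Theorem \ref{C} can be lost in a further finite cover. In order to glue covers of JSJ pieces we must therefore control their boundaries from the outset.

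\begin{prop}\label{cusped}
Let $G$ be the fundamental group of a cusped hyperbolic 3-manifold, and let $G'\lf G$. For sufficiently divisible $k$ there is $N\lf G'$ which embeds as a conjugacy closed subgroup of a right-angled Artin group, and satisfies $N\cap P=kP$ for every maximal parabolic subgroup $P$ of $G$.
\end{prop}

The group $G$ is virtually compact special \cite{Wis21}, \cite[Theorem A]{GM21}. Fix $G_0\lf G'$ and $X$ as in Proposition \ref{fusion}. The stabiliser $H_W$ in $G_0$ of a wall $W=(a,xA_{\lk a})$ is convex, with core $C_W=X\cap x\Cay(A_{\lk a})$. In particular it is undistorted. For finitely generated subgroups of $G$, being undistorted, relatively quasiconvex and geometrically finite are equivalent \cite{Hru10}.

\begin{defn}
A pair $(H,H')$ of subgroups of $G$ is \emph{amalgamated} if $H$, $H'$ and $J=\gp{H,H'}$ are geometrically finite, $J=H\ast_{H\cap H'}H'$, and each parabolic element of $J$ is conjugate in $J$ into $H$ or $H'$.
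\end{defn}

Let $K_k$ be the normal subgroup of $G$ generated by all the groups $kP$.

\begin{lem}\label{fill}
Let $(H,H')$ be an amalgamated pair. For sufficiently divisible $k$, the group $G/K_k$ is word-hyperbolic and virtually compact special, and $K_k\cap P=kP$ for all $P$. Moreover the images of $H$ and $H'$ are quasiconvex, and intersect in the image of $H\cap H'$.
\end{lem}
\begin{proof}
The first sentence is the Dehn filling theorem \cite[Theorem 1.1]{Osi07} together with the relatively hyperbolic form of the Malnormal Special Quotient Theorem (\cite[Theorem 15.6]{Wis21}, \cite[Theorem 2]{Ein}). The latter provides finite-index subgroups of the cusp groups such that filling along any finite-index subgroups of these gives a hyperbolic, virtually compact special group.

Let $J$ be any relatively quasiconvex subgroup. Groves and Manning \cite[Propositions 4.5 and 4.6]{GM21} show that in all sufficiently long and $J$-wide fillings the image of $J$ is relatively quasiconvex, and is the quotient of $J$ by the normal closure in $J$ of the parabolic elements that are killed. For our fillings, `sufficiently long and $J$-wide' amounts to finitely many conditions of the form $s\notin B\cdot kP$, where $B\leq P$ and $s\in P\smallsetminus B$. These hold for sufficiently divisible $k$. The peripheral subgroups of $G/K_k$ are finite, so the image is quasiconvex.

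Apply this to $H$, to $H'$ and to $J=\gp{H,H'}$. Then $J\cap K_k$ is normally generated in $J$ by $H\cap K_k$ and $H'\cap K_k$. So the image of $J$ is the amalgam of the images of $H$ and $H'$ over the image of $H\cap H'$.
\end{proof}

The next lemma is a form of Klein's combination theorem.

\begin{lem}\label{pingpong}
Let $H,H'\leq G$ be geometrically finite with disjoint limit sets. There is a finite set $F\subseteq G\smallsetminus1$ such that $(H\cap G_1,H'\cap G_1)$ is amalgamated whenever $G_1\lf G$ misses $F$.
\end{lem}
\begin{proof}
We may assume both groups are non-trivial. Take disjoint closed neighbourhoods $V,V'\subseteq\mathbb S^2$ of the limit sets. All but finitely many elements of $H$ map $\mathbb S^2\smallsetminus V$ into $V$, and similarly for $H'$ and $V'$. Let $F$ consist of the non-trivial exceptions.

Each non-empty reduced word in $H\cap G_1$ and $H'\cap G_1$ moves the non-empty open set $\mathbb S^2\smallsetminus(V\cup V')$ off itself. So these groups generate their free product $J$, and $J$ has non-empty domain of discontinuity. A finitely generated subgroup of $G$ is geometrically finite or a virtual fibre (see \cite[Chapter 4]{AFW15}), so $J$ is geometrically finite. An element not conjugate into a factor has a conjugate $w=h_1h_1'\cdots h_nh_n'$ in reduced form. Then $wV\subseteq V$ and $w^{-1}V'\subseteq V'$, so $w$ is not parabolic.
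\end{proof}

\begin{lem}\label{pairs}
There is a finite set $\mathcal W$ of pairs of walls $(W,W')$, each satisfying one of
\begin{enumerate}[(a)]
\item $H_W$ and $H_{W'}$ have disjoint limit sets,
\item $(H_W,H_{W'})$ is amalgamated,
\end{enumerate}
with the following property. Every axis $\alpha\subseteq X$ of an element $g\in G_0\smallsetminus1$ crosses both walls of some $G_0$-translate $(W,W')$ of a member of $\mathcal W$ for which $H_W\cap H_{W'}$ centralises $g$.
\end{lem}
\begin{proof}
We are free to conjugate $g$ in $G_0$ and translate $\alpha$ accordingly.

\emph{Loxodromic elements.} Let $f$ be a $G_0$-equivariant map from the vertices of $X$ to the ball model of $\mathbb H^3$, with $f(1)=0$. We recall an estimate of Floyd \cite{Flo80}. A chord of length $l$ in a horoball can be replaced by a horospherical arc of length $2\sinh(l/2)$, so $d_X(1,x)=O(e^{d(0,f(x))/2})$. Hence the images of adjacent vertices at distance about $n$ from $1$ are at Euclidean distance $O(n^{-2})$. On summing, we see that a geodesic of $X$ which misses the ball $B_r$ of radius $r$ about $1$ has image of Euclidean diameter $O(1/r)$.

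Every closed geodesic meets a fixed compact part of the manifold. So there is $\varepsilon>0$, independent of $g$, such that after conjugation the fixed points $\xi^\pm$ of $g$ are more than $4\varepsilon$ apart. Choose $r$ so that geodesics missing $B_r$ have images of diameter at most $\varepsilon$. Let $m$ be the number of walls $W$ for which $C_W$ meets $B_r$.

The vertices $x_i$ of $\alpha$ satisfy $f(x_i)\to\xi^\pm$ as $i\to\pm\infty$. So $\alpha$ meets $B_r$, say at $x_0$. For $i>2r$ we have $x_i\notin B_r$, and so $f(x_i)$ is within $\varepsilon$ of $\xi^+$. Among the $m+1$ edges following $x_{2r+1}$, one is dual to a wall $W$ with $C_W\cap B_r=\emptyset$. As $C_W$ is convex, $f(C_W)$ lies within $2\varepsilon$ of $\xi^+$, and so does the limit set of $H_W$. In the same way we find $W'$ near $\xi^-$. This pair satisfies (a), and in particular $H_W\cap H_{W'}=1$. Both walls are dual to edges in $B_{3r+m+2}$, so only finitely many pairs arise.

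\emph{Parabolic elements.} We may assume that $g$ lies in one of finitely many maximal parabolic subgroups $P$ of $G_0$. Let $\alpha$ cross $W$. The walls $g^nW$ are distinct, and only finitely many of them separate a given vertex $y$ from a given vertex of $\alpha$. Hence $W$ separates $g^{-n}y$ from $g^ny$ for large $n$.

Taking $y=1$, we see that $W$ separates two vertices of $P$. As $P$ is finitely generated, this confines $W$ to finitely many $P$-orbits. Taking $y\in z^{-1}\alpha$, we see that $\alpha$ crosses $zW$ for every $z\in P$. So $W$ may be chosen from a finite list independent of $g$.

The group $R=H_W\cap P$ has infinite index in $P$. By a theorem of Mart\'{\i}nez-Pedroza \cite[Theorem 1.2]{MP09}, if $z\in P$ and all elements of $zR$ are long enough, then the pair $(H_W,zH_Wz^{-1})$ is amalgamated, with intersection $R$. Fix one such $z$ for each $W$ in the list and use the pair $(W,zW)$. As $P$ is abelian, $R$ centralises $g$.
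\end{proof}

\begin{proof}[Proof of Proposition \ref{cusped}]
By Corollary \ref{exact}, choose $G_1\nf G_0$ which is exact for the pairs $(H_W,H_{W'})$ of type (a) and misses the corresponding sets $F$ of Lemma \ref{pingpong}. Consider the pairs $(H_W\cap G_1,H_{W'}\cap G_1)$ for type (a), and $(H_W,H_{W'})$ for type (b). These are finitely many amalgamated pairs. Let $k$ be so divisible that $K_k\leq G_1$ and Lemma \ref{fill} holds for all of them.

By (R2) and Corollary \ref{exact}, the group $G_1/K_k$ has a torsion-free finite-index subgroup which is exact for all conjugates of the images of these pairs. Let $N\leq G_1$ be its preimage. The image of each $P$ is finite, so $N\cap P=K_k\cap P=kP$. By the last part of Lemma \ref{fill}, $N$ is exact for all conjugates of our amalgamated pairs.

In fact $N$ is exact for $(H_W,H_{W'})$ whenever $(W,W')$ is a $G_0$-translate of a member of $\mathcal W$. Only type (a) needs comment. If $Nh=Nh'$ with $h\in H_W$ and $h'\in H_{W'}$, then exactness of $G_1$ gives $h,h'\in G_1$. Exactness of $N$ for the smaller pair then gives $h\in N$.

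Now let $g,h\in N\smallsetminus1$ have conjugate images under $\lambda_N$. Take $c$ and $\alpha$ from Proposition \ref{fusion}, and $W,W'$ from Lemma \ref{pairs}. Then
\[c\in NH_W\cap NH_{W'}=N(H_W\cap H_{W'}).\]
Since $H_W\cap H_{W'}$ centralises $g$, the element $h=cgc^{-1}$ is conjugate to $g$ in $N$.
\end{proof}

\section{Conjugacy $p$-separability}

From now on a bar denotes closure in a pro-$p$ completion. We first show that the properties of cusp subgroups which we need follow from conjugacy $p$-separability itself.

\begin{lem}\label{cosets}
Let $H$ be a torsion-free lattice in $\mathrm{PSL}_2(\mathbb R)$ or $\mathrm{PSL}_2(\mathbb C)$ which is conjugacy $p$-separable and residually torsion-free nilpotent. If $P\neq P'$ are maximal parabolic subgroups and $x\in H$, then $\bar P\cap x\bar P'\subseteq P$.
\end{lem}
\begin{proof}
Let $\gamma\in\bar P\cap x\bar P'$. Choose non-trivial $u\in P$ and $v\in P'$ which are not conjugate in $H$, and let $\xi,\eta$ be their fixed points. Conjugation by $\gamma$ takes $w_n=u^nv^n$ to $w_n'=u^nxv^nx^{-1}$, so these elements are conjugate in $H$.

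For large $n$, ping-pong shows that $w_n$ is loxodromic, and its attracting and repelling points tend to $(\xi,\eta)$. Those of $u^{-n}w_nu^n=v^nu^n$ tend to $(\eta,\xi)$. Since $w_n'$ is also loxodromic we have $x\eta\neq\xi$, and its fixed points tend to $(\xi,x\eta)$.

Take an invariant family of open horoballs $B_\zeta$ at the parabolic points, with disjoint closures. Let $K$ be a compact neighbourhood of the geodesic segment from $B_\eta$ to $B_\xi$. For large $n$ the axis of $w_n$ runs from $B_\eta$ to $B_\xi$ within $K$. By considering $v^nu^n$, we see that it runs from $B_\xi$ to $u^nB_\eta=w_nB_\eta$ within $u^nK$. So all its points outside the horoballs lie in $\gp{w_n}(K\cup u^nK)$.

The point $o_n$ at which the axis of $w_n'$ enters $B_\xi$ stays in a compact set. We may choose $c_n\in H$ with $c_nw_n'c_n^{-1}=w_n$ and $c_no_n\in K\cup u^nK$. By discreteness, either $c_n$ or $u^{-n}c_n$ takes a constant value $c$ along a subsequence.

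In the second case $cw_n'c^{-1}=v^nu^n$, so in the limit $c\xi=\eta$ and $cx\eta=\xi$. Then
\[v^{-n}\,cu^nc^{-1}=u^n\,(cx)v^{-n}(cx)^{-1}\in P'\cap P=1.\]
This gives $v=cuc^{-1}$, contrary to our choice. So the first case holds, and in the limit $c\xi=\xi$ and $cx\eta=\eta$. Thus $c\in P$ and $cx\in P'$. Now $c\gamma\in\bar P\cap\bar P'$, which is trivial by Lemma \ref{log}.
\end{proof}

\begin{prop}[cf.\ \cite{WZ10} and {\cite[Theorem 4.1]{Wil17}}]\label{comb}
Let $M$ be a prepared manifold with $p$-efficient JSJ decomposition. Suppose that:
\begin{enumerate}[(1)]
\item the group of each hyperbolic piece is a conjugacy closed subgroup of a right-angled Artin group, and each of its cusp subgroups injects into its rational first homology;
\item the base of each Seifert piece has at least three boundary components;
\item the group of each torus between two Seifert pieces is generated by the two fibres.
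\end{enumerate}
Then $G=\pi_1M$ is conjugacy $p$-separable.
\end{prop}
\begin{proof}
Let $\Gamma$ be the pro-$p$ completion of $G$, and let $T$ be the Bass--Serre tree. Each $G_v$ is conjugacy $p$-separable by Theorem \ref{toinet}, and $\bar G_v$ is its pro-$p$ completion. Let $Z_v$ be the fibre subgroup if $v$ is a Seifert vertex, and the trivial group otherwise. We record three facts about distinct edges $e,f$ at $v$.
\begin{enumerate}[(F1)]
\item $\bar G_e\cap x\bar G_f\subseteq G_e\bar Z_v$ for all $x\in G_v$.
\item If $z\in\bar G_e$ is conjugate in $\bar G_v$ to $g\in G_v$, then $z\in G_e$, and $z$ is conjugate to $g$ in $G_v$.
\item Distinct elements of $\bar G_e$ are not conjugate in $\bar G_v$. If $v$ is a Seifert vertex and $f\notin G_ve$, then elements of $\bar G_e$ and $\bar G_f$ which are conjugate in $\bar G_v$ are equal and lie in $\bar Z_v$.
\end{enumerate}
Fact (F1) is Lemma \ref{cosets} applied to $G_v/Z_v$. Fact (F3) is seen in $H_1(G_v;\Q_p)$, using (1) and (2). For (F2), the class of $z$ in $H_1(G_v;\Q_p)$ is rational and $G_e\otimes\Q$ injects into $H_1(G_v;\Q)$. So $z^m\in G_e$ for some $m\geq1$. By conjugacy $p$-separability of $G_v$ we may conjugate $g$ so that $g^m=z^m$. As $G_e$ is closed under taking roots in $G_v$, we get $g\in G_e$. As $\bar G_e$ is torsion-free abelian, $z=g$.

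Let $g,h\in G\smallsetminus1$ be conjugate in $\Gamma$. They are then conjugate in each of the conjugacy $p$-separable groups $G_U$ of Section 3. Up to exchanging $g$ and $h$ there are three cases.

\emph{Case 1: $g$ is hyperbolic on $T$.} By Lemma \ref{eff}, for small $U$ the axis of $g$ embeds in $T_U$, where it is the axis of the image of $g$. So $h$ is also hyperbolic, and the same applies to $h$. Take a decreasing basis $(U_i)$ of small subgroups, and elements $c_i\in G$ conjugating $g$ to $h$ modulo $K_{U_i}$. Fix consecutive edges $e_1,e,e_2$ on the axis of $g$, meeting at vertices $v$ and $w$.

Multiply each $c_i$ by a power of $h$ and pass to a subsequence. Then there are fixed consecutive edges $e_1',e',e_2'$ on the axis of $h$ such that $c_i$ carries the first triple to the second in $T_{U_i}$. Adjusting $c_i$ by an element of $K_{U_i}$ gives $c_ie=e'$. After conjugating $h$ we may assume that $e'=e$ and $c_i\in G_e$.

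Now $c_ie_1\in(U_i\cap G_v)e_1'$. So $e_1'=xe_1$ for some $x\in G_v$, and $c_i\in U_ixG_{e_1}$ for all $i$. An accumulation point $\gamma\in\Gamma$ of $(c_i)$ conjugates $g$ to $h$ and lies in $\bar G_e\cap x\bar G_{e_1}$. By (F1) we have $\gamma\in G_e\bar Z_v$, and symmetrically $\gamma\in G_e\bar Z_w$. If $Z_v$ or $Z_w$ is trivial then $\gamma\in G_e$. Otherwise $G_e=Z_v\times Z_w$ by (3), and
\[\gamma\in(\bar Z_v\times Z_w)\cap(Z_v\times\bar Z_w)=G_e.\]
So $g$ and $h$ are conjugate in $G$.

\emph{Case 2: $g$ fixes a vertex $v$ but no edge.} By (F2), the compact conjugacy class of $g$ in $\bar G_v$ misses $\bar G_e$ for every edge $e$ at $v$. So for small $U$ the image of $v$ is the only vertex of $T_U$ fixed by $g$. By Case 1 we may assume $h$ fixes a vertex of $T$. That vertex lies in the orbit of $v$, so we may take $h\in G_v$. Any conjugator in $G_U$ then fixes the image of $v$. Thus $g$ and $h$ are conjugate in $G_v/(U\cap G_v)$ for all small $U$, and hence in $G_v$.

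\emph{Case 3: both elements fix edges.} Here we work in the finite graph of groups, which has no loops, and regard each edge group as a subgroup of both adjacent vertex groups. Say $g\in G_{e_0}$. If $g\in Z_v$ for an end $v$ of $e_0$, let $\mathcal E$ be the set of edges at $v$. Otherwise let $\mathcal E=\{e_0\}$. For $e\in\mathcal E$ let $g_e\in G_e$ be the copy of $g$. Adjacent fibres are independent. So if $g_e\in Z_w$ for an end $w$ of $e$, then every edge $f$ at $w$ lies in $\mathcal E$ and $g_f=g_e$ in $G_w$.

For $U\np G$ put $O_e=g_e(\bar U\cap\bar G_e)$ if $e\in\mathcal E$, and $O_e=\emptyset$ otherwise. We claim that for small $U$, and all edges $e,f$ at a vertex $w$,
\begin{equation}\label{stable}
z\in O_e\text{ is conjugate in $\bar G_w$ to }z'\in\bar G_f\quad\Longrightarrow\quad z'\in O_f.
\end{equation}
If $e=f$ this follows from (F3). If $e\neq f$ and $w$ is hyperbolic, the elements of $\bar G_e$ conjugate into $\bar G_f$ form a compact set. It omits $g_e$ by (F2), since non-trivial elements of different cusps are not conjugate. So it misses $O_e$ for small $U$. If $e\neq f$ and $w$ is a Seifert vertex, then $z=z'\in\bar Z_w$ by (F3). For small $U$ this forces $g_e\in\bar Z_w\cap G_e=Z_w$, so that $g_f=g_e$ and $z'\in O_f$. This proves the claim.

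The sets $O_e$ and $\bar G_f\smallsetminus O_f$ are compact. So there is $U'\np G$ inside $U$ such that \eqref{stable} remains true for conjugacy in $\bar G_w/(\bar U'\cap\bar G_w)$. Say $h\in G_f$. Since $g$ and $h$ are conjugate in $G_{U'}$, they are linked by a finite chain of elements of edge groups of $G_{U'}$, each conjugate to the next in a common adjacent vertex group. Following the chain gives $h\in O_f$. As $U$ was arbitrarily small, $h=g_f$, which is conjugate to $g$ in $G$.
\end{proof}

\begin{theorem}\label{nongeom}
Every non-geometric manifold has a finite cover whose fundamental group is conjugacy $p$-separable for all $p$.
\end{theorem}
\begin{proof}
Let $M_0$ be the prepared cover of Theorem \ref{A}. It suffices to find a finite cover of $M_0$ satisfying (1)--(3) of Proposition \ref{comb}, since these conditions do not involve $p$. We use Hempel's method of gluing covers \cite{Hem87}. For graph manifolds, covers with property (3) appear in \cite{KL98}.

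Let $k$ be sufficiently divisible. To each boundary torus of a piece, with group $P$, assign a lattice $\Lambda\leq P$. If the torus lies between Seifert pieces with fibres $f,f'$, put $\Lambda=k\gp{f,f'}$. Otherwise put $\Lambda=kP$. We cover each piece so that all boundary tori of the cover correspond to the assigned lattices.

Let $G$ be the group of a hyperbolic piece. Each cusp subgroup is a retract of a finite-index subgroup, by virtual specialness and \cite[Theorem 1.3]{CDW12}. Let $G'\nf G$ lie in these subgroups, one being chosen for each cusp. In every finite-index subgroup of $G'$, each cusp subgroup then injects into rational homology. Proposition \ref{cusped} now gives the required cover, and it satisfies (1).

For a piece $\Sigma\times\mathbb S^1$ with fibre $f$ and boundary curves $c_j$, the lattices have the form $\gp{c_j^{km_j},f^k}$ with $m_j\geq1$. Cap off $\Sigma$ by discs with cone points of orders $km_j$. The resulting orbifold has positive genus, so it is finitely covered by a closed surface of positive genus. After a further cover of that surface, we may assume that the centres of the discs have at least three preimages in total. Removing the discs gives a cover $\Sigma'\to\Sigma$, and we use the subgroup $\pi_1\Sigma'\times\gp{f^k}$. It satisfies (2).

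Take enough copies of these covers for the total degree over each piece to be the same number $d$. Over each side of a JSJ torus there are then $d/[P:\Lambda]$ copies of the same covering torus. Glue them in pairs and take a component. Condition (3) holds by the choice of lattices.
\end{proof}

It remains to deal with the geometric manifolds. The next lemma is contained in \cite[Theorem C]{Wil17}; we give a short independent proof.

\begin{lem}\label{bundle}
The fundamental group $G$ of an orientable circle bundle over an orientable hyperbolic surface $\Sigma$ is conjugacy $p$-separable for all $p$.
\end{lem}
\begin{proof}
The group $\pi_1\Sigma$ is conjugacy $p$-separable \cite{Par09}, which settles the trivial bundle. Otherwise $\Sigma$ is closed and $\prod[a_i,b_i]=f^e$, where $f$ is the fibre and $e\neq0$. If $g,h$ are conjugate in the pro-$p$ completion $\Gamma$, we may assume that $h=gf^n$. Then $f^n$ is a commutator in $\Gamma$.

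Let $V=H_1(\Sigma;\Q_p)$ and $\omega=\sum a_i\wedge b_i$. Give $V\times\bigwedge^2V$ the product
\[(x,\alpha)(y,\beta)=(x+y,\alpha+\beta+\tfrac12x\wedge y).\]
Send $a_i,b_i$ to their classes in $V$ and $f$ to $\omega/e$. This is a homomorphism whose image has pro-$p$ closure, so it extends to $\Gamma$. Hence $n\omega/e=x\wedge y$ for some $x,y\in V$. As $\omega\wedge\omega\neq0$, we conclude that $n=0$.
\end{proof}

For nilpotent groups the following is a case of a theorem of Ivanova \cite{Iva04}.

\begin{lem}\label{nilsol}
The fundamental group $H$ of a closed \Nil{} or \Sol{} manifold is not conjugacy $p$-separable for any $p$.
\end{lem}
\begin{proof}
There is $H_0=L\rtimes_\phi\gp t\nf H$ with $L=\Z^2$ and $\phi$ of infinite order. Choose a prime $\ell\neq p$ greater than $[H:H_0]$, and $n\geq1$ with $\phi^n\equiv1\bmod\ell$. The group $\Lambda=(1-\phi^n)L$ is non-trivial and lies in $\ell L$. So some $w\in L$ has order $\ell$ modulo $\Lambda$.

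If $s\in Lt$ then $H_0=L\gp s$, so the $H_0$-conjugacy class of $s^n$ is $\Lambda s^n$. The $H$-conjugates of $t$ form at most $[H:H_0]$ conjugacy classes of $H_0$, and those whose $n$-th powers lie in $Lt^n$ themselves lie in $Lt$. Hence the $H$-conjugates of $t^n$ meet fewer than $\ell$ of the cosets of $\Lambda$ in $Lt^n$. So some $w^jt^n$ is not conjugate to $t^n$. In a finite $p$-quotient, however, the image of $w$ is a power of the image of $w^\ell\in\Lambda$. So there $w^jt^n$ and $t^n$ become conjugate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Clearly (2) implies (1). Suppose that $M$ has a \Nil{} or \Sol{} summand with group $H$, and let $N\lf\pi_1M$. Free factors are malnormal, so $N\cap H$ is conjugacy closed in $N$. It is again the group of a \Nil{} or \Sol{} manifold, so by Lemma \ref{nilsol} the group $N$ is not conjugacy $p$-separable. Thus (1) implies (3).

Assume (3), and suppose first that $M$ is irreducible with empty or incompressible toroidal boundary. If $M$ is non-geometric, use Theorem \ref{nongeom}. If $M$ is hyperbolic, use Theorem \ref{C} with \cite{Ago13,Wis21}. Otherwise $M$ is Seifert fibred and not a \Nil{} manifold. Then either $\pi_1M$ is virtually free abelian, or Lemma \ref{bundle} applies to a finite cover.

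Next let $M$ be irreducible with incompressible boundary, some component of which has genus at least two. To each such component attach a compact hyperbolic manifold with connected totally geodesic boundary of the same genus; these exist by \cite{FMP03}. The resulting manifold $M^+$ falls under the previous case, since its group contains a non-abelian free group. Let $N\lf\pi_1M^+$ be as in (2). The boundary subgroup of each attached manifold is malnormal, so $\pi_1M$ is malnormal in $\pi_1M^+$. Hence $N\cap\pi_1M$ is conjugacy closed in $N$, and is as required.

In general, cutting along spheres and discs expresses $\pi_1M$ as a free product of a free group and finitely many groups $G_i$ of manifolds already treated. Choose $N_i\lf G_i$ as in (2). Let $\pi_1M$ act on a set of cardinality $\prod[G_i:N_i]$ so that each $G_i$ acts as on a disjoint union of copies of $G_i/N_i$. By Kurosh's theorem, a point stabiliser is a free product of a free group and conjugates of the $N_i$. It has finite index, and it is conjugacy $p$-separable for all $p$ by the remark after Theorem \ref{toinet}.
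\end{proof}

\end{document}
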